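\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Kc}{{\mathbf K}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\acts}{\rightharpoondown}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bx}[4]{\begin{pmatrix} #1\\ #2\qquad #3\\ #4\end{pmatrix}}
\newcommand{\Vp}[2]{\begin{Bmatrix} #1\\ #2\end{Bmatrix}}
\newcommand{\vp}[2]{\left\{\begin{smallmatrix} #1\\ #2\end{smallmatrix}\right\}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
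\newtheorem{remark}[theorem]{Remark}
\newtheorem*{fc}{Filling condition}

\begin{document}

\title[Double groupoids and relations on corners]{The structure of double groupoids\\ via relations on corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andruskiewitsch and Natale proved that every double groupoid is an extension of a slim one by an abelian group bundle, and that slim double groupoids with the filling condition are equivalent to factorizations of groupoids. We give a short, self-contained proof. For the second and harder statement, we represent each edge by a binary relation on the set of corners, in such a way that four edges bound a box exactly when the corresponding square of relations commutes. The diagonal groupoid is then a groupoid of relations. Its construction involves no words, no quotient and no verification of associativity.
\end{abstract}

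\maketitle

\section*{Introduction}

The purpose of this paper is to give a simple proof of the structure theorem for discrete double groupoids due to Andruskiewitsch and Natale \cite{AN}.

A double groupoid, in the sense of Ehresmann \cite{E}, is a set $\B$ of boxes that can be composed horizontally and vertically. Their vertical and horizontal edges form groupoids $\Vc$ and $\Hc$ over a common set $\Pc$. It is \emph{slim} if no two boxes have the same four sides. Part of the theorem requires the following hypothesis.

\begin{fc}
Whenever $x\in\Hc$ ends where $g\in\Vc$ begins, some box has top side $x$ and right side $g$.
\end{fc}

Before \cite{AN}, Mackenzie had treated the case in which this box is unique \cite{M}, and Brown and Mackenzie the locally trivial case \cite{BM}. To state the general result, let $\F$ be the \emph{frame} of $\B$, the slim double groupoid formed by the boundaries of its boxes. Let $\Kc$ be the abelian group bundle of boxes whose four sides are identities. A \emph{factorization} is a groupoid $\D$ over $\Pc$ with morphisms $j:\Vc\to\D$ and $i:\Hc\to\D$ such that $\D=j(\Vc)i(\Hc)$. The squares of edges that commute in $\D$ form a double groupoid $\square(\D,j,i)$.

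\begin{mtheorem}[Andruskiewitsch--Natale]\label{main}
Let $\B$ be a double groupoid.

\smallskip
(a) $\B$ is an abelian extension of $\Kc$ by $\F$. Thus it can be recovered from $\Kc$, $\F$, the actions of $\Vc$ and $\Hc$ on $\Kc$, and a pair of cocycles.

\smallskip
(b) If $\B$ is slim and satisfies the filling condition, then $\B\simeq\square(\D,j,i)$ for a factorization $(\D,j,i)$, unique up to a unique isomorphism. For fixed $\Vc$ and $\Hc$, this correspondence is an equivalence of categories.
\end{mtheorem}

We prove (a) as Theorem \ref{thm-ext} and (b) as Theorem \ref{thm-slim}. The proofs use no result from the literature.

\medbreak
The difficulty lies in (b). One must make the boxes of $\B$ commute in a groupoid without forcing any other square to commute. In \cite{AN}, $\D$ is a quotient of the free product of $\Vc$ and $\Hc$, and this point is settled by a long analysis of cancellations between eight types of relators \cite[Lemma 2.9]{AN}. Andruskiewitsch, Ochoa Arango and Tiraboschi \cite[Section 3]{AOT} deduced from that lemma that $\D$ is a set of equivalence classes of \emph{corners}, a corner being a vertical edge followed by a horizontal one.

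One can also take this description as the definition, and multiply two classes by inserting a box between them. Cegarra, Heredia and Remedios define the fundamental group of a double groupoid in this way \cite{CHR}. It is also a special case of Weber's category of corners \cite{W}, in the form given by \v{S}t\v{e}p\'an \cite[Construction 2.20]{S}; see \cite{BG} for a recent generalization. This is the simplest route to (b) that we know of in the literature, and the closest to ours. It requires setting up the equivalence relation, proving that the product is independent of the inserted box and of the representative of each factor, and checking associativity. After that, the commuting squares have to be compared with the boxes.

\medbreak
We neither identify corners nor define a product of them. Instead, each $x\in\Hc$ gives a binary relation $\rho(x)$ on the set of corners, which records \emph{all} the boxes with top side $x$. Each $g\in\Vc$ gives a relation $\lambda(g)$, by translation. Two facts then carry the proof (Lemma \ref{key}):
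\[
\rho(x)\rho(x')=\rho(xx'),\qquad\quad
\Bx{x}{h}{g}{y}\in\B\iff\rho(x)\lambda(g)=\lambda(h)\rho(y).
\]
The first uses only the horizontal composition and one filling. The second uses only the vertical composition. The groupoid $\D$ consists of the relations $\lambda(h)\rho(y)$ under ordinary composition of relations, which is automatically well defined and associative.

Obtaining associativity from an action on would-be normal forms is van der Waerden's device \cite{vdW}, and using an idempotent as an identity arrow is the familiar splitting of idempotents. What we add is the use of the relations $\rho(x)$ in place of permutations, which lets the device work although an arrow of $\D$ has no preferred normal form. We have not found this argument elsewhere. Part (a) was already elementary. There we follow the plan of \cite[Section 1]{AN}, and derive the product formulas from the two ways of evaluating a single array.

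Section \ref{sec-double} contains the definitions and the proof of (a). Section \ref{sec-slim} proves (b); from the first section it needs only the material up to Subsection \ref{frame}.

\subsection*{Notation}
Arrows are composed from left to right. The identity arrow at $P\in\Pc$ is written $1_P$, or just $1$. Morphisms of groupoids over $\Pc$ are the identity on $\Pc$. Relations are also composed from left to right: $c\,(RS)\,c''$ means that $c\,R\,c'$ and $c'\,S\,c''$ for some $c'$.

\section{Double groupoids}\label{sec-double}

Fix groupoids $t,b:\Vc\rightrightarrows\Pc$ and $l,r:\Hc\rightrightarrows\Pc$, where the letters stand for top, bottom, left and right. A \emph{double groupoid} with sides $\Vc$ and $\Hc$ is a set $\B$ with a horizontal groupoid structure $l,r:\B\rightrightarrows\Vc$ and a vertical one $t,b:\B\rightrightarrows\Hc$, such that the structure maps of each are morphisms for the other. Morphisms of double groupoids will always be the identity on $\Vc$ and $\Hc$.

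We write $AB$ and $A^{-1}$ for the horizontal product and inverse, and $\vp{A}{B}$ for the vertical product. The identity boxes of the two structures are $\id g$, for $g\in\Vc$, and $\id x$, for $x\in\Hc$. They satisfy $\id(gg')=\vp{\id g}{\id g'}$ and $\id(xx')=\id x\,\id x'$, and the two boxes $\id 1_P$ are one and the same box $\Theta_P$. The \emph{interchange law} says that a $2\times2$ array of composable boxes has the same product by rows as by columns.

\subsection{The frame}\label{frame}

Let $\square(\Vc,\Hc)$ be the set of quadruples
\begin{equation}\label{quad}
\Bx{x}{h}{g}{y},\qquad x,y\in\Hc,\quad g,h\in\Vc,
\end{equation}
with $l(x)=t(h)$, $r(x)=t(g)$, $l(y)=b(h)$ and $r(y)=b(g)$. It is a double groupoid: to compose two quadruples, erase their common side and multiply the adjacent ones. Sending a box to its four sides gives a morphism $\Pi:\B\to\square(\Vc,\Hc)$. Its image $\F$ is a double subgroupoid, the \emph{frame} of $\B$.

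Thus $\B$ is slim when $\Pi$ is injective, and in that case we identify $\B$ with $\F$. A morphism between slim double groupoids is then simply an inclusion of subsets of $\square(\Vc,\Hc)$.

\subsection{The abelian group bundle and its action on boxes}

Let $\Kc_P$ be the set of boxes with all four sides equal to $1_P$, and let $\Kc=\coprod_P\Kc_P$. For $K,L\in\Kc_P$, the interchange law for
\[
\begin{Bmatrix}K&\Theta_P\\ \Theta_P&L\end{Bmatrix}
\qquad\text{and}\qquad
\begin{Bmatrix}\Theta_P&K\\ L&\Theta_P\end{Bmatrix}
\]
gives $KL=\vp{K}{L}=LK$; this is the Eckmann--Hilton argument. So both products give $\Kc_P$ the same abelian group structure, which we write additively. The groupoids $\Hc$ and $\Vc$ act on $\Kc$ by the group isomorphisms
\[
x\cdot K=\id x\;K\;\id x^{-1}\quad(K\in\Kc_{r(x)}),\qquad
g\cdot K=\begin{Bmatrix}\id g\\K\\ \id g^{-1}\end{Bmatrix}\quad(K\in\Kc_{b(g)}).
\]

Let $A$ be a box with left side $h$ and bottom side $y$, and let $K\in\Kc_{bl(A)}$, where $bl(A)=b(h)$ is the bottom left vertex. Define $K\acts A$ by the following array, which we evaluate first by columns and then by rows:
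\begin{equation}\label{action}
K\acts A:=\begin{Bmatrix}\id h&A\\K&\id y\end{Bmatrix}
=\Vp{\id h}{K}A=\Vp{A}{K\,\id y}.
\end{equation}

\begin{lemma}\label{torsor}
For each $F\in\F$, formula \eqref{action} defines a simply transitive action of $\Kc_{bl(F)}$ on $\Pi^{-1}(F)$. Whenever the left-hand sides are defined,
\begin{align}
(K\acts A)(L\acts B)&=\big(K+b(A)\cdot L\big)\acts AB,\label{hor}\\
\Vp{K\acts A}{L\acts B}&=\big(l(B)^{-1}\cdot K+L\big)\acts\Vp{A}{B}.\label{ver}
\end{align}
\end{lemma}

\begin{proof}
Let $h=l(F)$. The boxes with the same sides as $\id h$ form a group under the horizontal product. This group acts simply transitively on $\Pi^{-1}(F)$ by left multiplication. The map $K\mapsto\vp{\id h}{K}$ from $\Kc_{b(h)}$ to this group is a homomorphism by the interchange law, and it has the inverse $N\mapsto\vp{\id h^{-1}}{N}$. This proves the first claim.

It now suffices to prove \eqref{hor} and \eqref{ver} when $K$ or $L$ is zero. The column form of \eqref{action} gives $(K\acts A)B=K\acts AB$. With $y=b(A)$ and $y'=b(B)$, the row form gives
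\[
A(L\acts B)=\Vp{AB}{\id y\;L\;\id y'}=\Vp{AB}{(y\cdot L)\,\id(yy')}=(y\cdot L)\acts AB.
\]
Likewise, the row form gives $\vp{A}{L\acts B}=L\acts\vp{A}{B}$. With $h=l(A)$ and $k=l(B)$, the column form gives
\[
\Vp{K\acts A}{B}=\begin{Bmatrix}\id h\\K\\ \id k\end{Bmatrix}\Vp{A}{B}
=\Vp{\id(hk)}{k^{-1}\cdot K}\Vp{A}{B}=(k^{-1}\cdot K)\acts\Vp{A}{B}.\qedhere
\]
\end{proof}

\subsection{Abelian extensions}

The following notion is from \cite{AN}. Its cohomology is studied in \cite{OT}.

\begin{definition}
Let $\F$ be a double groupoid, and let $\Kc$ be an abelian group bundle over $\Pc$ on which $\Vc$ and $\Hc$ act by group isomorphisms. Suppose given $\tau(F,G)\in\Kc_{bl(F)}$ for all horizontally composable $F,G\in\F$, and $\sigma(F,G)\in\Kc_{bl(G)}$ for all vertically composable $F,G\in\F$. Assume that $\tau$ vanishes when an argument is $\id g$ with $g\in\Vc$, and that $\sigma$ vanishes when an argument is $\id x$ with $x\in\Hc$.

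Consider the pairs $(K,F)$ with $F\in\F$ and $K\in\Kc_{bl(F)}$. Give $(K,F)$ the sides of $F$, take $(0,\id g)$ and $(0,\id x)$ as identity boxes, and set
\begin{align}
(K,F)(L,G)&=\big(K+b(F)\cdot L+\tau(F,G),\;FG\big),\label{ext-h}\\
\Vp{(K,F)}{(L,G)}&=\big(l(G)^{-1}\cdot K+L+\sigma(F,G),\;\vp{F}{G}\big).\label{ext-v}
\end{align}
When this is a double groupoid, it is called an \emph{abelian extension} of $\Kc$ by $\F$.
\end{definition}

\begin{theorem}\label{thm-ext}
Every double groupoid $\B$ is isomorphic to an abelian extension of its bundle $\Kc$ by its frame $\F$. The data of this extension satisfy
\begin{align}
\tau(F,G)+\tau(FG,H)&=b(F)\cdot\tau(G,H)+\tau(F,GH),\label{c1}\\
l(H)^{-1}\cdot\sigma(F,G)+\sigma\big(\vp{F}{G},H\big)&=\sigma(G,H)+\sigma\big(F,\vp{G}{H}\big)\label{c2}
\end{align}
for horizontally, respectively vertically, composable $F,G,H$. For every composable array $\left\{\begin{smallmatrix}F&G\\H&J\end{smallmatrix}\right\}$ and every $L\in\Kc_{bl(G)}$, they also satisfy
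\begin{gather}
\begin{split}
&l(H)^{-1}\cdot\tau(F,G)+\tau(H,J)+\sigma(FG,HJ)\\
&\qquad\qquad=\sigma(F,H)+b(H)\cdot\sigma(G,J)+\tau\big(\vp{F}{H},\vp{G}{J}\big),
\end{split}\label{c3}\\
l(H)^{-1}\cdot(t(H)\cdot L)=b(H)\cdot(r(H)^{-1}\cdot L).\label{c4}
\end{gather}
\end{theorem}

\begin{proof}
Choose a section $\mu:\F\to\B$ of $\Pi$ that preserves the identity boxes of both kinds. By Lemma \ref{torsor}, the equations
\[
\mu(F)\mu(G)=\tau(F,G)\acts\mu(FG),\qquad
\Vp{\mu(F)}{\mu(G)}=\sigma(F,G)\acts\mu\big(\vp{F}{G}\big)
\]
define $\tau$ and $\sigma$, and these vanish on identity boxes as required. By the same lemma, $(K,F)\mapsto K\acts\mu(F)$ is a bijection onto $\B$. It preserves sides and identity boxes. By \eqref{hor} and \eqref{ver}, it carries \eqref{ext-h} and \eqref{ext-v} to the products of $\B$. Hence the pairs form a double groupoid isomorphic to $\B$.

The two associative laws for $(0,F)$, $(0,G)$, $(0,H)$ are \eqref{c1} and \eqref{c2}. The interchange law for $(0,F)$, $(L,G)$, $(0,H)$, $(0,J)$ is the sum of \eqref{c3} and \eqref{c4}. Taking $L=0$ gives \eqref{c3}, and subtracting it gives \eqref{c4}.
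\end{proof}

\section{Slim double groupoids and groupoid factorizations}\label{sec-slim}

\subsection{The double groupoid of a diagram}

A \emph{diagram} $(\D,j,i)$ is a groupoid $\D$ over $\Pc$ together with morphisms $j:\Vc\to\D$ and $i:\Hc\to\D$. A morphism of diagrams $\varphi:(\D,j,i)\to(\D',j',i')$ is a groupoid morphism with $\varphi j=j'$ and $\varphi i=i'$. A diagram is a \emph{factorization} if $\D=j(\Vc)i(\Hc)$. Taking inverses, we then also have $\D=i(\Hc)j(\Vc)$.

Let $\square(\D,j,i)$ be the set of quadruples \eqref{quad} such that $i(x)j(g)=j(h)i(y)$. (In \cite{AN} this construction is attributed to R.~Brown; it appears in \cite{LW}.) Commuting squares are closed under both products and both inversions, and they include the identity boxes. So $\square(\D,j,i)$ is a slim double groupoid. For a factorization it satisfies the filling condition, because $i(x)j(g)$ can be written as $j(h)i(y)$.

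\begin{lemma}\label{unique}
Let $(\D,j,i)$ be a factorization and $(\D',j',i')$ any diagram. There is at most one morphism from the first to the second. There is one if and only if $\square(\D,j,i)\subseteq\square(\D',j',i')$.
\end{lemma}

\begin{proof}
Uniqueness and the necessity of the inclusion are clear. Assume the inclusion, and let $d\in\D$. Any two expressions $d=j(h)i(y)$ and $d=i(x)j(g)$ form a box of $\square(\D,j,i)$, so
\[
j'(h)i'(y)=i'(x)j'(g).
\]
The left side does not involve $(x,g)$ and the right side does not involve $(h,y)$. Hence the common value depends only on $d$; call it $\varphi(d)$. Clearly $\varphi j=j'$ and $\varphi i=i'$. The left side shows that $\varphi(j(f)d)=j'(f)\varphi(d)$ for $f\in\Vc$, and the right side that $\varphi(i(z)d)=i'(z)\varphi(d)$ for $z\in\Hc$. Since $\D=j(\Vc)i(\Hc)$, the map $\varphi$ is multiplicative.
\end{proof}

\subsection{Relations on corners}

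In this subsection and the next, $\B\subseteq\square(\Vc,\Hc)$ is a slim double groupoid satisfying the filling condition. The set of \emph{corners} starting at $P\in\Pc$ is
\[
\C_P=\{(g,z)\in\Vc\times\Hc:\ t(g)=P,\ b(g)=l(z)\}.
\]
For $f\in\Vc$ and $x\in\Hc$, define relations $\lambda(f)\subseteq\C_{t(f)}\times\C_{b(f)}$ and $\rho(x)\subseteq\C_{l(x)}\times\C_{r(x)}$ by
\begin{align*}
(h,w)\ \lambda(f)\ (g,z)&\iff w=z\ \text{ and }\ h=fg,\\
(h,w)\ \rho(x)\ (g,z)&\iff r(w)=r(z)\ \text{ and }\ \Bx{x}{h}{g}{wz^{-1}}\in\B.
\end{align*}
Informally, $\rho(x)$ says that ``$hw=xgz$'' in the groupoid we are looking for. Evidently $\lambda(f)\lambda(f')=\lambda(ff')$, and $\lambda(1_P)$ is the equality relation on $\C_P$.

\begin{lemma}\label{key}
{\rm (i)} $\rho(x)\rho(x')=\rho(xx')$ for all composable $x,x'\in\Hc$.

{\rm (ii)} A quadruple \eqref{quad} lies in $\B$ if and only if $\rho(x)\lambda(g)=\lambda(h)\rho(y)$.
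\end{lemma}

\begin{proof}
(i) Consider the horizontal product
\begin{equation}\label{split}
\Bx{x}{h}{k}{wu^{-1}}\Bx{x'}{k}{g}{uz^{-1}}=\Bx{xx'}{h}{g}{wz^{-1}}.
\end{equation}
If $(h,w)\,\rho(x)\,(k,u)$ and $(k,u)\,\rho(x')\,(g,z)$, then both factors lie in $\B$. So does their product, that is, $(h,w)\,\rho(xx')\,(g,z)$.

Conversely, suppose that the right side of \eqref{split} lies in $\B$. Take a box of $\B$ with top side $x'$ and right side $g$. Call its left side $k$ and write its bottom side as $uz^{-1}$. Then the second factor and the product in \eqref{split} lie in $\B$, hence so does the first factor. Thus $(h,w)\,\rho(x)\,(k,u)$ and $(k,u)\,\rho(x')\,(g,z)$.

\smallskip
(ii) Call the quadruple $A$. Both relations in question can only hold between corners $(f,w)\in\C_{l(x)}$ and $(k,z)\in\C_{b(g)}$ with $r(w)=r(z)$. For such corners, the definitions give
\begin{align*}
(f,w)\ \lambda(h)\rho(y)\ (k,z)&\iff X:=\Bx{y}{h^{-1}f}{k}{wz^{-1}}\in\B,\\
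(f,w)\ \rho(x)\lambda(g)\ (k,z)&\iff \Vp{A}{X}=\Bx{x}{f}{gk}{wz^{-1}}\in\B.
\end{align*}
If $A\in\B$, these conditions are equivalent, because $\B$ is a groupoid under the vertical product. Conversely, if they are equivalent, take $(f,w)=(h,y)$ and $(k,z)=(1,1)$. Then $X=\id y\in\B$, and so $A=\vp{A}{X}\in\B$.
\end{proof}

\subsection{The diagonal groupoid as a groupoid of relations}

\begin{prop}\label{exists}
There is a factorization $(\D,j,i)$ with $\square(\D,j,i)=\B$.
\end{prop}

\begin{proof}
Take as arrows of $\D$ from $P$ to $Q$ the relations
\[
\lambda(h)\rho(y)\subseteq\C_P\times\C_Q,\qquad (h,y)\in\C_P,\quad r(y)=Q.
\]
They are closed under composition. Indeed, if \eqref{quad} is a box of $\B$ filling $(x,g)$, then Lemma \ref{key} gives
\[
\lambda(f)\rho(x)\,\lambda(g)\rho(z)=\lambda(f)\lambda(h)\rho(y)\rho(z)=\lambda(fh)\rho(yz).
\]
Write $\eps$ for the arrow $\rho(1_P)$ at the appropriate point $P$. By Lemma \ref{key} (i), and by Lemma \ref{key} (ii) for the box $\id g$,
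\[
\eps\rho(x)=\rho(x)=\rho(x)\eps,\qquad \eps\lambda(g)=\lambda(g)\eps.
\]
It follows that $\D$ is a category with identity arrows $\eps$, that
\[
i(x):=\rho(x),\qquad j(g):=\lambda(g)\eps
\]
are functors into $\D$, and that
\[
j(h)i(y)=\lambda(h)\rho(y),\qquad i(x)j(g)=\rho(x)\lambda(g).
\]
The first equality shows that $\D=j(\Vc)i(\Hc)$. In particular every arrow of $\D$ is invertible, since functors preserve inverses. The two equalities together turn Lemma \ref{key} (ii) into the statement $\square(\D,j,i)=\B$.
\end{proof}

\subsection{The equivalence}

The \emph{diagonal groupoid} $\D(\B)$ of \cite{AN} is the free product of $\Vc$ and $\Hc$ over $\Pc$, subject to $xg=hy$ for each box \eqref{quad} of $\B$. In other words, it is initial among the diagrams $(\D',j',i')$ with $\B\subseteq\square(\D',j',i')$.

\begin{theorem}\label{thm-slim}
The functor $(\D,j,i)\mapsto\square(\D,j,i)$ is an equivalence from the category of factorizations to the category of slim double groupoids with sides $\Vc$ and $\Hc$ that satisfy the filling condition. A quasi-inverse is $\B\mapsto\D(\B)$. The factorization corresponding to $\B$ is unique up to a unique isomorphism.
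\end{theorem}

\begin{proof}
The functor is fully faithful by Lemma \ref{unique}, and essentially surjective by Proposition \ref{exists}. By Lemma \ref{unique} again, any factorization with $\square(\D,j,i)=\B$ has the universal property that defines $\D(\B)$. It is therefore uniquely isomorphic to $\D(\B)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
The technical lemma \cite[Lemma 2.9]{AN} now follows at once. If $j(f)i(z)$ is an identity of $\D(\B)$, then $j(f)i(z)=i(1)j(1)$. Hence $\B$ contains a box with left side $f$, bottom side $z$, and identities on the top and on the right.
\end{remark}

\begin{remark}
Lemma \ref{key} (ii) holds for every slim double groupoid, whereas Lemma \ref{key} (i) is equivalent to the filling condition. Indeed, let $r(x)=t(g)$. The box $\id g$ shows that $\rho(1)$ relates $(g,1)$ to itself. If $\rho(1)=\rho(x^{-1})\rho(x)$, then $\rho(x)$ relates some corner to $(g,1)$, and this gives a box with top side $x$ and right side $g$.
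\end{remark}

\end{document}
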